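\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\title{Double tangents of curves in Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson extended the Fabricius-Bjerre relation between double tangents, crossings, inflection points and cusps to the round projective plane, where it acquires a correction term. We extend her formula to every complete Riemannian surface, counting double tangent geodesic segments up to a given length. We then remove the length bound and evaluate the correction. On a closed surface of negative curvature, or more generally with Anosov geodesic flow, the regularized signed count of all double tangents of a generic curve equals its planar value minus $\mathrm{Length}^2/(\pi\,\mathrm{Area})$. We also find the formula for flat tori and Klein bottles.
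\end{abstract}

\section{Introduction}

Suppose a generic closed plane curve $K$ has $C$ crossings, $I$ inflection points and $U$ cusps. Fabricius-Bjerre \cite{FB1,FB2} proved that
$$T_1-T_2=C+\tfrac12 I+U,$$
where $T_1$ and $T_2$ count the exterior and interior double tangents, and any line through a cusp is regarded as a tangent. Halpern \cite{H} gave an analytic proof for smooth curves, and Banchoff \cite{B} treated polygons. Weiner \cite{W} found the formula for the round sphere. Ferrand \cite{F} connected these formulas with the Bennequin invariant, and treated wave fronts in the sphere and in the Euclidean and hyperbolic planes. In $\R P^2$ there is a formula of Pignoni \cite{P}, which uses a base point, and one of Blomme \cite{Bl}, which uses a line at infinity. Thompson \cite[Theorem 1]{T} used the round metric instead, and proved
\begin{equation}\label{thompson}
T_1-T_2=C+\tfrac12 I+U-\tfrac12A_1+\tfrac12A_2 .
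\end{equation}
Here $A_1$ and $A_2$ count two types of \emph{antipodal pairs}: pairs of points $(p,q)$ of $K$ with $q$ on the tangent at $p$, at distance $\pi/2$. All of these results concern surfaces of constant curvature in which a generic curve has finitely many double tangents.

We prove three results. The first (Theorem~\ref{general}) is a formula for any complete Riemannian surface. It counts the double tangent segments shorter than a given length $L$, with signs that take conjugate points into account. Formula \eqref{thompson} is the case of the round $\R P^2$ with $L=\pi/2$.

The second and main result (Theorem~\ref{anosov}) disposes of both $L$ and the antipodal terms. Let $M$ be a closed surface with Anosov geodesic flow, for instance one of variable negative curvature. We show that the series $\eta(z)=\sum\pm e^{-z\,\mathrm{length}}$, taken over all double tangent segments, continues analytically to $z=0$, and that
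$$\eta(0)=C+\tfrac12I+U-\frac{|K|^2}{\pi\Area(M)},$$
where $|K|$ is the length of $K$. There is no condition on the homology class of $K$. The last term is the number of crossings to be expected if short arcs of $K$ were placed independently at random. The third result (Theorem~\ref{flat}) gives the corresponding term for flat surfaces. It is different, so the Anosov hypothesis cannot simply be dropped. With the formulas of Weiner and Thompson, these results cover every closed surface of constant curvature.

Theorem~\ref{general} is proved by the method of Fabricius-Bjerre. For Theorem~\ref{anosov} we follow Dang and Rivi\`ere \cite{DR}. They continued Poincar\'e series of orthogonal geodesic arcs, and used \cite{DZ2} to identify the value at zero with a linking number of Legendrian knots. Such series on flat tori are studied in \cite{DLR}. Our problem differs in two ways. The cycle of tangent vectors to $K$ is not Legendrian, which produces the term in $|K|^2$. More seriously, at every inflection point and cusp it violates the hypotheses of \cite{DR}: it is either tangent to the flow or branched there. We overcome this by writing it as an infinite sum of thin bigons.

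Section~\ref{sec2} contains the general formula, and Section~\ref{sec3} expresses its correction term as a linking number. Anosov surfaces are treated in Section~\ref{sec4} and flat surfaces in Section~\ref{sec5}.

\section{A Fabricius-Bjerre formula for curves in any surface}\label{sec2}

Let $M$ be a complete smooth Riemannian surface, not necessarily compact or orientable. Let $K$ be a finite union of smooth closed curves in $M$, immersed except at $U$ ordinary cusps. At a cusp $K$ has the form $(u^2+O(u^3),\,au^3+O(u^4))$, $a\ne0$, in suitable normal coordinates. We assume that the geodesic curvature has $I$ zeros, all simple. We also assume that the only multiple points are $C$ transverse double points, none at a cusp or inflection point. A \emph{point of $K$} always means a parameter value.

\head{Definitions}
A unit vector $w$ at a point $p$ of $K$ is \emph{supporting} if it is tangent to $K$ or if $p$ is a cusp. It is \emph{singular} if it is tangent to $K$ at an inflection point or a cusp. If $w$ is supporting and nonsingular, then near $p$ the curve lies on one side of the geodesic with direction $w$.

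A \emph{double supporting segment} is a geodesic segment $\sigma$ of length $|\sigma|>0$ whose velocities at both ends are supporting. It need not be embedded or minimizing, and we identify it with its reverse. Let $m$ be the number of interior points of $\sigma$ conjugate to its initial point. Put $\varepsilon(\sigma)=(-1)^m$ if $K$ lies on the same side of $\sigma$ at both ends, and $\varepsilon(\sigma)=-(-1)^m$ otherwise. Sides are compared by parallel transport. As $m$ is the Morse index, $\varepsilon$ is unchanged by reversal. Let $T_1(L)$ and $T_2(L)$ be the numbers of such segments of length less than $L$ with $\varepsilon=1$ and $\varepsilon=-1$.

The supporting vectors form a graph $\Gamma$ in the unit tangent bundle, with vertices at the singular vectors. Orient its edges so that $w$ turns towards the side on which $K$ lies. On an edge of tangent vectors this says that the base point moves in the direction of $w$. At an inflection vector one edge enters and one leaves. At a cusp, let $w_+$ be the direction in which the branches leave, and let $w_-=-w_+$. Two tangent edges enter $w_-$, the two halves of the fibre run from $w_-$ to $w_+$, and two tangent edges leave $w_+$. Thus $\Gamma$ is a $1$--cycle.

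A \emph{boundary segment} is an oriented geodesic segment of length exactly $L$ which starts with a vector $w\in\Gamma$ and ends at a point of $K$. If it ends transversally, it deforms with $w$ to segments ending on $K$, of length $r(w)$. It has type 1 if $r$ has negative derivative along $\Gamma$, and type 2 if the derivative is positive. Let $B_i(L)$ be the number of type $i$.

The pair $(K,L)$ is \emph{generic} if:
\begin{itemize}
\item every double supporting segment of length at most $L$ has nonsingular end vectors and non-conjugate ends, and none has length exactly $L$;
\item every boundary segment starts with a nonsingular vector at which $r'\ne0$.
\end{itemize}
The curve $K$ is \emph{generic} if all its double supporting segments have nonsingular end vectors and non-conjugate ends. Then $(K,L)$ is generic for almost every $L$, by Sard's theorem.

These are ordinary transversality conditions. If $M$ has no conjugate points, genericity of $K$ says only that a geodesic tangent at an inflection point or cusp never supports $K$ again. Families of closed geodesics with conjugate points can restrict $L$; in the round $\R P^2$ one needs $L<\pi$.

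\begin{theorem}\label{general}
If $(K,L)$ is generic, the numbers $T_i(L)$ and $B_i(L)$ are finite, and
$$T_1(L)-T_2(L)=C+\tfrac12I+U-\tfrac14B_1(L)+\tfrac14B_2(L).$$
\end{theorem}

\begin{proof}
For $w\in\Gamma$ let $n(w)$ be the number of pairs $(q,x)$ with $q$ a point of $K$, $0<x<L$ and $\exp(xw)=q$. Fix $w_0\in\Gamma$. For $0\le x\le L$ its geodesic has only contacts of finite order with $K$, so it meets $K$ in finitely many pairs. For $w$ near $w_0$, the number $n(w)$ is a sum of contributions from neighborhoods of these pairs. To compute one, take Fermi coordinates $(x,y)$ along the geodesic of $w$, write the relevant arc of $K$ as $(x(u),y(u))$, and count the zeros of $y$ with $0<x<L$.

A transverse intersection with $0<x<L$ persists. If $w_0$ is nonsingular, the base point is a double zero with no other zero nearby, and contributes nothing. Five cases remain. In each we find the \emph{jump}, meaning the sum of the contributions on the edges leaving $w_0$ minus the sum on those entering it.

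\emph{A double supporting segment $\sigma$.} At the far end $y$ has a nondegenerate extremum. As $w$ moves along $\Gamma$, the normal variation of the geodesic is a Jacobi field which vanishes at $x=0$ and initially points to the side of $K$. It changes sign at each conjugate point and is nonzero at the far end. There the geodesic moves towards $K$ exactly when $\varepsilon(\sigma)=1$. The jump is $2\varepsilon(\sigma)$, and it occurs for both orientations of $\sigma$.

\emph{A boundary segment.} The jump is $+1$ for type 1 and $-1$ for type 2.

\emph{A crossing.} The base point moves in the direction of $w$, so the intersection with the other branch passes from $x>0$ to $x<0$. The jump is $-1$ at each of four tangent vectors.

\emph{An inflection point.} Let $s$ be arclength from this point, increasing in the direction of $w$. For the tangent at $s$, the function $y$ has a double zero at $s$, its second derivative there is the curvature $\kappa(s)$, and $y'''$ is close to $\kappa'(0)\ne0$. The only other nearby zero is at $-2s+O(s^2)$, and it has $x>0$ exactly when $s<0$. The jump is $-1$ at each of two vectors.

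\emph{A cusp.} For the tangent at parameter $s\neq0$ we have $y(s)=y'(s)=y'(0)=0$ and $y'''\ne0$. The third zero is at $-s/2+O(s^2)$, in the direction of the cusp. For the geodesic leaving the cusp at a small angle $\theta$ to $w_+$, the third zero is at $\theta/a+O(\theta^2)$ and has $x>0$. So the contribution is $1$ on the four edges entering $w_-$ or $w_+$, and $0$ on the four edges leaving them. The two jumps add up to $-4$.

This description also shows that the vectors $w_0$ at which one of the five cases occurs are isolated, hence finite in number. The total contributions are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
\emph{Event}&$T_1$&$T_2$&$C$&$I$&$U$&$B_1$&$B_2$\\\hline
\emph{Contribution}&$+4$&$-4$&$-4$&$-2$&$-4$&$+1$&$-1$\\\hline
\end{tabular}
\end{center}
Since $n$ is constant on each arc between these vectors, the jumps sum to zero.
\end{proof}

Take the round $\R P^2$ and $L=\pi/2$. Each double supporting line carries one segment shorter than $L$, and $m=0$. An antipodal pair gives two boundary segments, whose length functions add up to $\pi$. They have the same type, because $w\mapsto-w$ reverses the orientation of $\Gamma$. Thompson's pairs of type 1 are those where $q$ enters the forward half of the tangent line as $p$ advances. (At a cusp every line counts as a tangent; compare \cite[Section 3]{T}.) Hence $B_i=2A_i$, and we recover \eqref{thompson}.

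On the unit sphere with $L=\pi$, each pair $\{p,-p\}$ on $K$ gives four boundary segments with $r'=-1$, and we recover Weiner's formula. When there are no boundary segments, the planar formula survives unchanged, even if there are conjugate points:

\begin{cor}
Let $K$ be generic, and suppose that the geodesic segments with both ends on $K$ have bounded length. Then, counting all double supporting segments, $T_1-T_2=C+\frac12I+U$.
\end{cor}

\section{Linking in the unit tangent bundle}\label{sec3}

From now on $M$ is closed and connected, and $K$ is generic. Put
$$\eta(z)=\sum_\sigma\varepsilon(\sigma)e^{-z|\sigma|},$$
summed over all double supporting segments. Passing to a double cover doubles $\eta$, $C$, $I$, $U$, $|K|$ and $\Area(M)$. We therefore assume in the proofs that $M$ is oriented.

\head{Definitions}
Let $N$ be the unit tangent bundle, $\varphi_t$ the geodesic flow, $X$ its generator and $V$ the generator of rotation in the fibres. Let $\alpha$ be the Liouville form; it is invariant under the flow and $\alpha(X)=1$. Orient $N$ by $\alpha\wedge d\alpha$. Then
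\begin{equation}\label{action}
\int_N\alpha\wedge d\alpha=2\pi\Area(M),\qquad \int_\Gamma\alpha=2|K|.
\end{equation}

For disjoint real $1$--cycles $c=\partial D$ and $c'=\partial D'$, the linking number is $\lk(c,c')=c\cdot D'=c'\cdot D$. A \emph{chord} from $c$ to $c'$ is an orbit segment from a point of $c$ to a point of $c'$. A chord of length $t$ is \emph{transverse} if $d\alpha(\dot c',d\varphi_t\dot c)\ne0$, where $\dot c,\dot c'$ are the tangent vectors at its ends. Intersecting $c'$ with the surface swept out by $c$ shows that, as $t$ passes the length of a transverse chord,
\begin{equation}\label{jump}
\lk(\varphi_tc,c')\ \text{ jumps by }\ -\sign d\alpha(\dot c',d\varphi_t\dot c),
\end{equation}
times the multiplicities of the two arcs.

\begin{prop}\label{link}
The cycle $\Gamma$ is null-homologous over $\R$, and $\lambda(t)=\lk(\varphi_t\Gamma,\Gamma)$ equals $\frac12(B_1(t)-B_2(t))$ for almost every $t>0$. If $\re z>0$ and $\eta(z)$ converges absolutely, then
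\begin{equation}\label{laplace}
\eta(z)=C+\tfrac12I+U-\frac z2\int_0^\infty e^{-zt}\lambda(t)\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be the $2$--chain of all unit vectors based on $K$, oriented by $d\alpha$; it is the analogue of Birkhoff's annuli. In terms of arclength $s$ and the angle $\theta$ with the tangent, $d\alpha=\sin\theta\,ds\wedge d\theta$ on $S$. So both halves $\pm\sin\theta>0$ induce the orientation of $\Gamma$ on the tangent edges. At a cusp each branch adds both half-fibres from $w_-$ to $w_+$. Hence $\partial S=2\Gamma$.

The points of $\varphi_t\Gamma\cap S$ correspond to the boundary segments. There $X$ is a positive normal to $S$. Since $\varphi_{r(w)}(w)$ stays on $S$, the tangent to $\varphi_t\Gamma$ is $-r'X$ modulo $TS$. Thus $\varphi_t\Gamma\cdot S=B_1(t)-B_2(t)$. Finally $\eta(z)=z\int_0^\infty e^{-zt}(T_1(t)-T_2(t))\,dt$, and Theorem~\ref{general} gives \eqref{laplace}.
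\end{proof}

\section{A formula for Anosov surfaces, with applications}\label{sec4}

\begin{theorem}\label{anosov}
Let $M$ be a closed connected surface with Anosov geodesic flow, and let $K$ be a generic curve in $M$. Then $\eta(z)$ converges absolutely for large $\re z$, and continues meromorphically to $\re z>-\delta$ for some $\delta>0$. It is holomorphic at $0$, and
$$\eta(0)=C+\tfrac12I+U-\frac{|K|^2}{\pi\Area(M)}.$$
\end{theorem}

Write $TN=\R X\oplus E^u\oplus E^s$, so that $E^u\oplus E^s=\ker\alpha$. The surface has no conjugate points, and $V$ never lies in $E^u$ or $E^s$ \cite{E,K}. Let $E_u^*$ and $E_s^*$ be the annihilators of $\R X\oplus E^u$ and $\R X\oplus E^s$. We use two results about the flow.

\begin{itemize}
\item[(A)] (\cite{FS}, \cite[Sections 3.1, 3.2]{DZ1}.) For large $l\ge3$ there is a Hilbert space $\HH$ of distributional $1$--forms, lying between the Sobolev spaces $H^l$ and $H^{-l}$. It agrees microlocally with $H^{-l}$ on a conic neighborhood $\mathcal C^u$ of $E_u^*$, and with $H^l$ on a conic neighborhood $\mathcal C^s$ of $E_s^*$. The operators $\varphi_{t*}$, $t\ge0$, form a strongly continuous semigroup on $\HH$. Its resolvent $R(z)=\int_0^\infty e^{-zt}\varphi_{t*}\,dt$ continues meromorphically to $\re z>-1$.
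\item[(B)] (\cite[Proposition 3.1 and its proof]{DZ2}.) The pole of $R$ at $0$ is simple. Every form in the range of its residue $\Pi$ is $f\alpha+\beta$, where $f$ is constant and $\beta$ is closed with wavefront set in $E^*_u$.
\end{itemize}
By (A), a $1$--form in $H^{-3}$ with wavefront set in a closed subcone of $\mathcal C^u$ lies in $\HH$. A $2$--form in $H^{-3}$ with wavefront set in a closed subcone of $\mathcal C^s$ lies in the dual $\HH^*$, for the pairing $\int_Nu\wedge v$. In both cases the norm is controlled by the $H^{-3}$ norm and the $H^l$ norm microlocally outside the subcone.

\head{Definitions}
An immersed arc in $N$ is \emph{nearly vertical} if its tangent vectors, taken modulo $X$, are nonzero and within a fixed small angle of $\R V$. The angle is chosen so that their $E^u$ and $E^s$ components are comparable. The open edges of $\Gamma$ are nearly vertical.

Fix an integer $t_0$ so large that for $t\ge t_0$ and any nearly vertical arc $A$, the arc $\varphi_tA$ is very nearly tangent to $E^u$ modulo $X$, and $\varphi_{-t}A$ to $E^s$. In particular, the covectors annihilating both $X$ and such an arc lie in a fixed closed subcone of $\mathcal C^u$, respectively $\mathcal C^s$.

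A null-homologous $1$--cycle is \emph{regular} if, as a current, it is a finite sum of nearly vertical arcs with smooth compactly supported weights. We write $[c]$ for the distributional form defined by a chain $c$, so that $d[D]=[\partial D]$ for a $2$--chain $D$. Put
$$Q(c,c';z)=\int_{2t_0}^\infty e^{-zt}\lk(\varphi_tc,c')\,dt .$$

\begin{lemma}\label{count}
Let $A,A'$ be nearly vertical arcs and $a,a'\ge t_0$. The chords from $A$ to $A'$ with length in $[a+a',a+a'+1]$ are transverse. Their number is $O\big((1+|\varphi_aA|)(1+|\varphi_{-a'}A'|)\big)$, where $|\cdot|$ denotes length and the constant depends only on $M$.
\end{lemma}

\begin{proof}
These chords correspond to chords of length at most $1$ from $\varphi_aA$ to $\varphi_{-a'}A'$. Cut the two arcs and the time interval into pieces of a fixed small size. For each triple of pieces the question takes place in one small flow box. There the two arcs project along the flow to curves tangent to two disjoint constant cones. Such curves are transverse and meet at most once.
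\end{proof}

In particular the number of double supporting segments grows at most exponentially, so $\eta(z)$ converges absolutely for large $\re z$.

Fix $\rho\in C_c^\infty(0,\frac12)$ with $\rho\ge0$ and $\int\rho=1$, and let $\omega(t)=\int_{-\infty}^t\rho*\rho$. For distributional $1$--forms $u,u'\in H^{-2}$ put
$$u_z=\int\rho(b)e^{-zb}\varphi_{b*}u\,db,\qquad u'_z=\int\rho(b')e^{-zb'}\varphi_{-b'*}u'\,db' .$$
Call $u,u'$ \emph{admissible} if $u_z,u'_z$ have wavefront sets in closed subcones of $\mathcal C^u,\mathcal C^s$ respectively, with bounds locally uniform in $z$. Then $u_z\in\HH$ and $du_z'\in\HH^*$ are entire in $z$. The next lemma adapts the argument of \cite{DR} to cycles which need not be Legendrian.

\begin{lemma}\label{regular}
Let $c,c'$ be regular cycles and $a,a'\ge t_0$. Then $[\varphi_ac]$ and $[\varphi_{-a'}c']$ have admissible primitives $u,u'$. For any such primitives and large $\re z$,
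\begin{equation}\label{split}
\begin{split}
Q(c,c';z)={}&\int_{2t_0}^{a+a'+1}\big(1-\omega(t-a-a')\big)e^{-zt}\lk(\varphi_tc,c')\,dt\\
&+e^{-z(a+a')}\int_NR(z)u_z\wedge du'_z .
\end{split}
\end{equation}
Hence $Q$ is meromorphic for $\re z>-1$. At $0$ it has at most a simple pole, with residue $\int_c\alpha\int_{c'}\alpha\,\big/\,(2\pi\Area(M))$.
\end{lemma}

\begin{proof}
The primitive given by Hodge theory has the same wavefront set as the cycle, which is conormal to its arcs. Averaging along the flow retains only covectors which annihilate $X$. So these primitives are admissible, by the choice of $t_0$.

For $t\ge0$ we claim that
$$\int_N\varphi_{t*}u_z\wedge du'_z=\iint\rho(b)\rho(b')e^{-z(b+b')}\lk(\varphi_{t+a+b}c,\varphi_{-a'-b'}c')\,db\,db'.$$
Regularize $u_z'$ by averaging over a smooth submersive family of diffeomorphisms near the identity. Then $du_z'$ becomes a smooth exact form, and the identity holds by Stokes' theorem and the area formula, with the linking numbers averaged in the same way. Now let the diffeomorphisms tend to the identity. The left side converges because the wavefront sets lie in disjoint cones. On the right the linking numbers converge almost everywhere. They are bounded, since by the proof of Lemma~\ref{count} they have boundedly many jumps as $b$ ranges over a bounded interval. This proves the claim. Multiplying by $e^{-z(t+a+a')}$ and integrating over $t\ge0$ gives \eqref{split}.

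By (B) the residue is $\int_N\Pi u_0\wedge du'_0$, with $\Pi u_0=f\alpha+\beta$. As $d\alpha$ is invariant, $\int R(z)u_0\wedge d\alpha=z^{-1}\int u_0\wedge d\alpha$. Taking residues and integrating by parts gives
$$2\pi\Area(M)\,f=\int_Ndu_0\wedge\alpha=\int_c\alpha .$$
Also $\int\alpha\wedge du'_0=\int_{c'}\alpha$. Finally $\int\beta\wedge du_0'=0$ by Stokes' theorem, which applies because the wavefront sets lie in disjoint cones.
\end{proof}

If $I=U=0$, then $\Gamma$ is regular and Theorem~\ref{anosov} already follows. In general we must deal with the singular vectors.

\head{Horns and bigons}
At a singular vector $w_0$ take flow box coordinates $(\tau,x,y)$, with $X=\partial_\tau$ and with $V=\pm\partial_x$ at the origin $w_0$. At an inflection point the tangent to $\Gamma$ is $X+\kappa(s)V$. So $x$ has a nondegenerate extremum at $s=0$, and $y=O(s^3)$. At a cusp, the fibre and the curve of tangent vectors are both smooth curves through $w_0$ tangent to $V$. On each side of $x=0$, one is incoming and the other is outgoing.

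Changing the sign of $x$ where necessary, we can therefore group the ends of the edges of $\Gamma$ into pairs $\pm(W_1-W_0)$, which we call \emph{horns}, of the form
$$W_i(x)=\big(f_i(\sqrt x),\,x,\,g_i(\sqrt x)\big),\qquad 0\le x\le4x_0 .$$
Here $x_0$ is small, $f_i$ and $g_i$ are smooth, $f_i(s)=O(s)$ and $g_i(s)=O(s^3)$. An inflection vector has one horn, and each of $w_\pm$ has two.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $x_k=2^{-k}x_0$, and define in these coordinates
$$W^k(x)=W_0(x)+\chi(x/x_k)\big(W_1(x)-W_0(x)\big).$$
Replacing $W_1$ by $W^k$ in every horn gives a cycle $\Gamma^k$ homotopic to $\Gamma$. For small $x_0$ its arcs are nearly vertical. The two sides of each horn now cancel for $x\le x_k$, so $\Gamma^k$ is regular.

Put $c_0=\Gamma^0$ and $c_k=\Gamma^k-\Gamma^{k-1}$ for $k\geq1$. Then $c_k$ is a signed sum of bigons $W^k-W^{k-1}$, one for each horn, and each bigon is a regular cycle. By bilinearity it suffices to make the estimates below for one horn in each argument of $Q$, and we do so without changing notation.

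The bigon $c_k$ bounds the strip $D_k$ formed by the nearly vertical arcs
$$W_{k,\mu}=(1-\mu)W^{k-1}+\mu W^k,\qquad 0\le\mu\le1,\quad x_k/2\le x\le5x_k .$$
With $h=\sqrt{x_k}$ we have
\begin{equation}\label{scale}
W_{k,\mu}(h^2\xi)=\big(h\,\tilde\tau(\xi,\mu),\ h^2\xi,\ h^3\tilde y(\xi,\mu)\big).
\end{equation}
The functions $\tilde\tau,\tilde y$ are bounded in $C^\infty$ uniformly in $k$, and are independent of $\mu$ for $\xi\notin[1,4]$. A standard distortion argument lets us flow this strip to unit length.

\begin{lemma}\label{rescale}
If $x_0$ is small enough, there are integers $t_k\ge t_0$, with $t_k=O(k)$, for which the following hold uniformly in $k\ge1$.
\begin{enumerate}
\item The arcs $\varphi_aW_{k,\mu}$, $0\le a\le t_k$, have bounded length.
\item Let $\Psi_k(\xi,\mu)=\varphi_{t_k}W_{k,\mu}(h^2\xi)$. Then $\Psi_k$ and $h^{-1}\partial_\mu\Psi_k$ are bounded in $C^\infty$, and $\partial_\xi\Psi_k$ is bounded away from $\R X$.
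\end{enumerate}
The same holds for the reversed flow, with integers $t'_k$.
\end{lemma}

\begin{proof}
Choose a continuous norm on $TN$, the maximum of norms on the three summands, for which $d\varphi_1$ uniformly expands $E^u$ and does not expand $\R X\oplus E^s$. Put $w_n=\varphi_n(w_0)$ and $r_n=h^2\|d\varphi_n|_{E^u(w_0)}\|$. Fix a small $r_*>0$, and let $t_k$ be the last $n$ with $r_n\le r_*$. Then $t_k=O(k)$, the number $r_{t_k}$ is comparable to $r_*$, and $\sum_{n\le t_k}r_n=O(r_*)$. Also $t_k\ge t_0$ if $x_0$ is small.

Using any smooth metric on $N$, set
$$G_n(\xi,\zeta)=r_n^{-1}\exp_{w_n}^{-1}\varphi_n(0,h^2\xi,h^2\zeta),\qquad|\xi|,|\zeta|\le5 .$$
Then $G_{n+1}=(P_n+e_n)\circ G_n$. Here $P_n=(r_n/r_{n+1})\,d\varphi_1(w_n)$ is linear of norm $1$ and isometric on $E^u$, and $e_n=O(r_n)$ in every $C^i$ norm on a fixed large ball. For small $r_*$, induction on $n\le t_k$ shows that $G_n$ takes values in this ball and that
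$$dG_n=P_{n-1}\cdots P_0\,dG_0+O(r_*).$$
Since $V$ has a nonzero $E^u$ component, that of $\partial_\xi G_n$ is bounded below. For $i\ge2$, the chain rule and induction on $i$ give $\|d^iG_{n+1}\|\le(1+O(r_n))\|d^iG_n\|+O(r_n)$. So the $G_n$ are bounded in $C^\infty$. By \eqref{scale},
$$\varphi_nW_{k,\mu}(h^2\xi)=\varphi_{h\tilde\tau}\exp_{w_n}\big(r_nG_n(\xi,h\tilde y)\big).$$
Both assertions follow, once $\sqrt{x_0}$ is small compared with $r_*$.
\end{proof}

Put $t_0'=t_0$. It remains to control the linking before the bigons reach unit length.

\begin{lemma}\label{short}
With $m=\max(j,k)\ge1$,
$$\int_{2t_0}^{t_k+t'_j+1}|\lk(\varphi_tc_k,c_j)|\,dt=O(m\,2^{-m/2}).$$
\end{lemma}

\begin{proof}
Reversing the flow if necessary, assume $k\ge j$, and let $h=\sqrt{x_k}$. The cycle $c_j$ consists of boundedly many compact nearly vertical arcs $A(x')$. For one of them let $Z$ be the set of solutions $(\mu,x,x',t)$ of
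\begin{equation}\label{chord}
\varphi_tW_{k,\mu}(x)=A(x'),\qquad 2t_0\le t\le t_k+t_j'+1 .
\end{equation}
For almost every $t$, the linking number is bounded by the number of intersections of $c_j$ with the parametrized strip $\varphi_tD_k$. So it suffices to bound $\int_Z|dt|$.

By Lemma~\ref{count} the chords \eqref{chord} are transverse, so $\mu$ is a local parameter on $Z$. Every integer in $[2t_0,t_k+t'_j]$ can be written $a+a'$ with $t_0\le a\le t_k$ and $t_0\le a'\le t'_j$. Lemmas~\ref{count} and~\ref{rescale}(1) therefore show that $Z$ has $O(k)$ points over each $\mu$. It remains to prove that $dt/d\mu=O(h)$.

Let $p=\partial_xW_{k,\mu}$, $q=\partial_\mu W_{k,\mu}$ and $p'=dA/dx'$. By \eqref{scale}, modulo $X$ the vectors $p,p'$ have size comparable to $1$ and $q=O(h^3)$. Moreover $\alpha(q)=O(h)$ and $\alpha(p)=O(1/h)$, and $\alpha(p')=O(1/h)$ because $j\le k$. Differentiating \eqref{chord} in $\mu$ gives
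$$\dot tX+d\varphi_t(\dot xp+q)=\dot x'p' .$$
The $E^u$ and $E^s$ components give $|\dot x|\le O(h^3)+\frac12|\dot x'|$ and $|\dot x'|\le O(h^3)+\frac12|\dot x|$, as $t_0$ is large. Thus $\dot x$ and $\dot x'$ are $O(h^3)$. Applying the invariant form $\alpha$ gives $\dot t=\dot x'\alpha(p')-\dot x\alpha(p)-\alpha(q)=O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anosov}]
Apply \eqref{split} to $c_k,c_j$ with $a=t_k$ and $a'=t'_j$. For $c_0$ use the Hodge primitives. For $k\ge1$ use $u=[\varphi_{t_k}D_k]$. Then $u_z$ is an integral over $\mu$ of smooth compactly supported densities on the surfaces $(b,\xi)\mapsto\varphi_b\Psi_k(\xi,\mu)$. By Lemma~\ref{rescale}(2) these surfaces are uniformly immersed and bounded in $C^\infty$. The densities are linear in $\partial_\mu\Psi_k$, so they are $O(2^{-k/2})$ in $C^\infty$. The conormals of the surfaces lie in a fixed closed subcone of $\mathcal C^u$. Integration by parts in the Fourier transform now shows that $u$ is admissible, with $\|u_z\|_\HH=O(2^{-k/2})$ locally uniformly in $z$. In the same way $\|du'_z\|_{\HH^*}=O(2^{-j/2})$.

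Together with Lemma~\ref{short} this gives, for $0<\delta<1$,
$$Q(c_k,c_j;z)=O\big((1+j+k)\,e^{\delta(t_k+t'_j)}\,2^{-(j+k)/4}\big)$$
on compact subsets of $\re z>-\delta$ which avoid the poles of $R$. Since $t_k+t'_j=O(1+j+k)$, these bounds are summable if $\delta$ is small. Hence
$$Q(\Gamma^m,\Gamma^m;z)=\sum_{j,k\le m}Q(c_k,c_j;z)$$
converges uniformly on such sets as $m\to\infty$. The poles of these functions are among those of $R$ and have no greater order. By the maximum principle the limit is meromorphic, with at most a simple pole at $0$. Since $\int_{\Gamma^m}\alpha\to\int_\Gamma\alpha$, Lemma~\ref{regular} and \eqref{action} give its residue as
$$\frac{(2|K|)^2}{2\pi\Area(M)}=\frac{2|K|^2}{\pi\Area(M)} .$$

We identify the limit for large $\re z$. If $\varphi_t\Gamma$ misses $\Gamma$, then $\lk(\varphi_t\Gamma^m,\Gamma^m)=\lambda(t)$ for large $m$, since the homotopy from $\Gamma$ to $\Gamma^m$ becomes uniformly small. Each $\Gamma^m$ consists of boundedly many nearly vertical arcs of bounded length. By Lemma~\ref{count} and \eqref{jump}, these linking numbers grow at most exponentially for $t\ge2t_0$, uniformly in $m$. So the limit is $Q(\Gamma,\Gamma;z)$, by dominated convergence. Finally $\int_0^{2t_0}e^{-zt}\lambda(t)\,dt$ is entire, and the theorem follows from \eqref{laplace}.
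\end{proof}

We do not know whether $\eta$ continues to the whole plane when $K$ has inflection points or cusps. As $K$ may be disconnected, we can subtract the formulas for $K$ and $K'$ from the one for $K\cup K'$:

\begin{cor}
Let $M$ be as in Theorem~\ref{anosov}, and let $K\cup K'$ be generic. The series $\sum\varepsilon(\sigma)e^{-z|\sigma|}$ over the double supporting segments joining $K$ to $K'$ continues to $z=0$, with value
$$\#(K\cap K')-\frac{2\,|K|\,|K'|}{\pi\Area(M)} .$$
\end{cor}

\head{Example}
The theorem can be checked directly for an embedded circle of small radius $r$ in a hyperbolic surface. Two lifts with centers at distance $d$ have two exterior and two interior common tangents, of lengths $\ell_+$ and $\ell_-$, where $\cosh\ell_\pm=(\cosh d\pm\sinh^2r)/\cosh^2r$. A deck transformation and its inverse give the same segments, so $\eta(z)=\sum(e^{-z\ell_+}-e^{-z\ell_-})$ over the nontrivial deck transformations. This converges for $\re z>0$, and as $z\to0^+$ it is asymptotic to $-2z\sinh^2r\sum(\cosh d)^{-1-z}$. The number of terms with $\cosh d\le x$ is asymptotic to $2\pi x/\Area(M)$. Hence $\eta(0)=-4\pi\sinh^2r/\Area(M)$, in agreement with $|K|=2\pi\sinh r$.

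\section{A formula for flat surfaces}\label{sec5}

\begin{theorem}\label{flat}
Let $K$ be a generic curve in a flat torus $M=\R^2/\Lambda$, with tangent angle $\theta(s)$ at arclength $s$. Then $\eta(z)$ converges absolutely for $\re z>0$, and
$$\lim_{z\to0^+}\eta(z)=C+\tfrac12I+U-\frac1{2\Area(M)}\iint_{K\times K}|\sin(\theta(s)-\theta(s'))|\,ds\,ds' .$$
For a flat Klein bottle, the last term is half of the corresponding term for the preimage of $K$ in the orientation cover.
\end{theorem}

\begin{proof}
Cut each component of $K$ at a general point and lift the resulting arcs to $\R^2$. This lifts the chain $S$ of Proposition~\ref{link} to a compact chain $\tilde S$ in $\R^2\times S^1$. The cycle $\tilde\Gamma=\frac12\partial\tilde S$ projects to $\Gamma$, since the half-fibres over the cut points cancel. For $x\in\R^2$ put $\lambda(t,x)=\lk(\varphi_t\tilde\Gamma,\tilde\Gamma+x)$. This vanishes unless $t=|x|+O(1)$, and $\lambda(t)=\sum_{x\in\Lambda}\lambda(t,x)$ for almost every $t$. We first compute the integral over $x$, and then compare it with the sum.

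Let $e=(\cos\theta,\sin\theta)$, $n=de/d\theta$ and $b(\theta)=\int_K|\sin(\theta-\theta(s))|\,ds$. Let $\nu$ be a unit normal to $K$. By the area formula, the intersection number of a curve $(p,\theta)$ with $\tilde S+x$, integrated over $x$, is the integral along the curve of the form
$$\int_K\sign(\nu\cdot e)\,(\nu\cdot dp)\,ds=b(\theta)\,e\cdot dp+b'(\theta)\,n\cdot dp .$$
On $\tilde\Gamma$ we have $n\cdot dp=0$, and $\varphi_t$ adds $tn\,d\theta$ to $dp$. So for every $t$,
\begin{equation}\label{mean}
\int_{\R^2}\lambda(t,x)\,dx=\frac12\int_{\tilde\Gamma}(b\,\alpha+t\,db)=\iint_{K\times K}|\sin(\theta(s)-\theta(s'))|\,ds\,ds' .
\end{equation}

Write $\tilde\Gamma$ as a finite sum of graphs $p=p_i(\theta)$ over short intervals $J_i$, oriented by $\theta$, with multiplicities $m_i$. Let $\Theta$ be the set of their endpoints. Then $p_i'$ is parallel to $e$, and $p_i'=O(\dist(\theta,\Theta)^{-1/2})$ because the inflection points are simple. As $\tilde\Gamma$ is a boundary, its degree over $S^1$ is zero:
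\begin{equation}\label{degree}
\sum_{i\,:\,\theta\in J_i}m_i=0\qquad(\theta\notin\Theta).
\end{equation}
The chords from $\tilde\Gamma$ to $\tilde\Gamma+x$ are the solutions of
\begin{equation}\label{flatchord}
x+p_j(\theta)-p_i(\theta)=t\,e(\theta),\qquad t>0 .
\end{equation}

Let $x=r\,e(\psi)$ with $r$ large. A solution has $\theta=\psi+O(1/r)$. The function $\theta-\arg(x+p_j-p_i)$ has derivative $1$ at each interior zero. So for each pair $(i,j)$ there is at most one solution in the interior of $J_i\cap J_j$; call its length $t_{ij}$. For each of the finitely many remaining $x\in\Lambda$ there are finitely many chords, since $K$ is generic. This proves the convergence of $\eta$.

By \eqref{jump}, $\lambda(\cdot,x)$ jumps by $-m_im_j$ at $t_{ij}$. So for large $r$ it is bounded, and
\begin{align*}
G(x)&:=\int\lambda(t,x)\,dt=\sum m_im_jt_{ij},\\
H(x)&:=\int(t-r)\lambda(t,x)\,dt=\tfrac12\sum m_im_j(t_{ij}-r)^2 .
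\end{align*}
The sums are valid when no solution lies over $\Theta$, and the integrals are continuous in $x$. If $\dist(\psi,\Theta)$ exceeds a large multiple of $1/r$, a solution exists exactly when $\psi\in J_i\cap J_j$, and
$$t_{ij}=r+(p_j(\psi)-p_i(\psi))\cdot e(\psi)+O\big(r^{-1}\dist(\psi,\Theta)^{-1/2}\big).$$
By \eqref{degree} the first two terms cancel in $G$. For the other $\psi$, differentiating \eqref{flatchord} gives $d\theta/d\psi=1+O(1/r)$ and $dt_{ij}/d\psi=O(\dist(\theta,\Theta)^{-1/2})$. So $G$ varies by $O(r^{-1/2})$ over an angle $O(1/r)$. In all cases, therefore,
\begin{equation}\label{dominate}
G(x)=O\big(r^{-1}(\dist(\psi,\Theta)+1/r)^{-1/2}\big),\qquad H(x)=O(1).
\end{equation}
Away from $\Theta$, the implicit function theorem shows that $t_{ij}-r$ is smooth in $(\psi,1/r)$ up to $1/r=0$. Hence $rG(x)$ and $H(x)$ tend, locally uniformly in $\psi\notin\Theta$, to continuous functions $G_\infty(\psi)$ and $H_\infty(\psi)$.

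Now put $F_z(x)=z\int_0^\infty e^{-zt}\lambda(t,x)\,dt$. For large $r$ and small $z>0$,
$$F_z(x)=ze^{-zr}\big(G(x)-zH(x)+O(z^2)\big).$$
Compare $\Area(M)\sum_{x\in\Lambda}F_z(x)$ with $\int F_z(x)\,dx$. A fixed disk contributes $O(z)$ to each. By \eqref{dominate}, the sectors $\dist(\psi,\Theta)<\epsilon$ contribute $O(\sqrt\epsilon+\sqrt z)$ to each. Elsewhere the substitution $x'=zx$ turns the sum into a Riemann sum over $z\Lambda$. Thus both expressions tend to $\int_0^{2\pi}(G_\infty-H_\infty)\,d\psi$ as $z\to0^+$. But $\int F_z(x)\,dx$ equals the right side of \eqref{mean} for every $z$. The theorem follows from \eqref{laplace}.
\end{proof}

For a circle, the last term of Theorem~\ref{flat} equals that of Theorem~\ref{anosov}. For an ellipse of fixed length it tends to zero as the ellipse becomes thin. So the formula of Theorem~\ref{anosov} does not hold on all closed surfaces, nor on all those without conjugate points.

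\begin{thebibliography}{99}

\bibitem{B} T\,F Banchoff, \emph{Global geometry of polygons. I: The theorem of Fabricius-Bjerre}, Proc. Amer. Math. Soc. 45 (1974) 237--241.

\bibitem{Bl} T Blomme, \emph{On the double tangent of projective closed curves}, arXiv:2409.14727.

\bibitem{DLR} N\,V Dang, M L\'eautaud, G Rivi\`ere, \emph{Length orthospectrum of convex bodies on flat tori}, arXiv:2207.05410.

\bibitem{DR} N\,V Dang, G Rivi\`ere, \emph{Poincar\'e series and linking of Legendrian knots}, Duke Math. J. 173 (2024); arXiv:2005.13235.

\bibitem{DZ1} S Dyatlov, M Zworski, \emph{Dynamical zeta functions for Anosov flows via microlocal analysis}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016) 543--577.

\bibitem{DZ2} S Dyatlov, M Zworski, \emph{Ruelle zeta function at zero for surfaces}, Invent. Math. 210 (2017) 211--229.

\bibitem{E} P Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. 8 (1973) 437--463.

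\bibitem{FB1} F Fabricius-Bjerre, \emph{On the double tangents of plane closed curves}, Math. Scand. 11 (1962) 113--116.

\bibitem{FB2} F Fabricius-Bjerre, \emph{A relation between the numbers of singular points and singular lines of a plane closed curve}, Math. Scand. 40 (1977) 20--24.

\bibitem{FS} F Faure, J Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011) 325--364.

\bibitem{F} E Ferrand, \emph{On the Bennequin invariant and the geometry of wave fronts}, Geom. Dedicata 65 (1997) 219--245.

\bibitem{H} B Halpern, \emph{Global theorems for closed plane curves}, Bull. Amer. Math. Soc. 76 (1970) 96--100.

\bibitem{K} W Klingenberg, \emph{Riemannian manifolds with geodesic flow of Anosov type}, Ann. of Math. 99 (1974) 1--13.

\bibitem{P} R Pignoni, \emph{Integral relations for pointed curves in a real projective plane}, Geom. Dedicata 45 (1993) 263--287.

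\bibitem{T} A Thompson, \emph{Invariants of curves in $\R P^2$ and $\R^2$}, Algebr. Geom. Topol. 6 (2006) 2175--2186.

\bibitem{W} J\,L Weiner, \emph{A spherical Fabricius-Bjerre formula with applications to closed space curves}, Math. Scand. 61 (1987) 286--291.

\end{thebibliography}

\end{document}
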